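\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\pa}{\partial}
\numberwithin{equation}{section}

\begin{document}

\title{Motion of inextensible networks:\\ short-time existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Newton's equations for a finite network of inextensible strings in $\R^n$ under gravity. Each vertex is either pinned or free to move, and a free vertex may or may not carry a mass. We prove that a unique classical solution exists for a short time, provided the initial tension is positive, no part of the network is taut, and the necessary compatibility conditions hold. Nothing is assumed about the angles at the junctions; in particular the strings may be collinear there. The result covers the triod with three fixed ends and the heavy chain with two fixed ends. Solutions starting $\varepsilon$-close to an equilibrium exist for a time of order $1/\varepsilon$. The proof is based on a linear system for the time derivative of the contact force, on an energy estimate that is uniform as the vertex masses tend to zero, and on a fixed point argument.
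\end{abstract}

\tableofcontents

\section{Introduction}

A perfectly flexible string of unit density that cannot be stretched is described by a curve $\eta(t,\cdot):[0,\ell]\to\R^n$, $n\ge2$, and a scalar tension $\sigma$ satisfying
\begin{equation}\label{eq:string}
\eta_{tt}=(\sigma\eta_s)_s+g,\qquad |\eta_s|=1 ,
\end{equation}
where $g\in\R^n$ is the constant acceleration of gravity. The tension is a Lagrange multiplier. Differentiating the constraint twice in time gives
\[
-\sigma_{ss}+|\eta_{ss}|^2\sigma=|\eta_{st}|^2 ,
\]
so \eqref{eq:string} is quasilinear and nonlocal, and it is hyperbolic only where $\sigma>0$. Its equilibria are the catenaries, and the study of its small oscillations goes back to the Bernoullis and Euler; see \cite{Preston} for the history.

Here we are interested in several such strings tied together. Let $\Gamma$ be a finite graph whose edges $e$ are identified with intervals $[0,\ell_e]$. A function $V$ on $\Gamma$ is a collection of functions, one on each edge. It has a value $V_j$ at each end $j$ of an edge. We call $V$ \emph{continuous at the vertex $p$} if these values agree for all ends at $p$, and then we denote the common value by $V(p)$. We set
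\[
[V]_p=\sum_{j\text{ at }p}\nu_jV_j,\qquad \nu_j=1\text{ at }s=0,\quad \nu_j=-1\text{ at }s=\ell_e .
\]
Each vertex is either \emph{pinned} or \emph{free}, and a free vertex carries a mass $m_p\ge0$. We require \eqref{eq:string} on every edge, together with
\begin{equation}\label{eq:vertex}
\left\{\begin{aligned}
&\eta(t,\cdot)\text{ is continuous}&&\text{at every vertex},\\
&\eta_t(t,p)=0&&\text{if $p$ is pinned},\\
&m_p\big(\eta_{tt}(t,p)-g\big)=[\sigma\eta_s]_p&&\text{if $p$ is free}.
\end{aligned}\right.
\end{equation}
The basic example is the \emph{triod}: three strings, each pinned at one end, that meet at a massless junction.

Classical solutions of \eqref{eq:string} are known for a single string in a few situations. Reeken \cite{Reeken} treated an infinite hanging string close to equilibrium. Preston \cite{Preston} proved local well-posedness for a string with one fixed and one free end when $g=0$. Iguchi and Takayama did so in the presence of gravity \cite{IT1} and for a closed string \cite{IT2}. Global solutions in the sense of Young measures were constructed by \c{S}eng\"ul and Vorotnikov \cite{SV}.

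For networks the available results concern gradient flows. Novaga and Pozzi \cite{NP} studied a flow driven by an elastic energy. Telciyan and Vorotnikov \cite{TV} formulated \eqref{eq:string}, \eqref{eq:vertex} for the triod and obtained generalized solutions of its overdamped version, in which $\eta_{tt}$ is replaced by $\eta_t$. To our knowledge, existence and uniqueness for the equations of motion themselves have remained open for the triod, and even for a heavy chain with both ends fixed. We solve this problem locally in time, for networks of any topology under positive tension.

\subsection{Main results}

We write $H^k$ for the direct sum of the spaces $H^k(0,\ell_e)$, scalar or vector valued, with no condition at the vertices. Its norm is $\|\cdot\|_k$, and $\|\cdot\|$ is the norm of $L^2$. A \emph{solution} on $[0,T]$ is a pair
\begin{gather*}
\eta\in C([0,T];H^3)\cap C^1([0,T];H^2)\cap C^2([0,T];H^1),\\
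\sigma\in W^{1,\infty}(0,T;H^2)
\end{gather*}
satisfying \eqref{eq:string} and \eqref{eq:vertex}. In particular $\eta$ is of class $C^2$ on each edge, and the equations hold pointwise.

An \emph{initial datum} is a triple $(\eta_0,\eta_1,\sigma_0)\in H^3\times H^2\times H^2$. We always put
\[
\tau_0=\pa_s\eta_0,\quad w_0=\pa_s\eta_1,\quad F_0=\sigma_0\tau_0,\quad \eta_2=\pa_sF_0+g,\quad w_1=\pa_s\eta_2 .
\]

\begin{defi}[Compatibility conditions]
An initial datum is \emph{compatible} if the following hold.
\begin{itemize}
\item[(C1)] $|\tau_0|=1$, $\ \tau_0\cdot w_0=0\ $ and $\ \tau_0\cdot w_1=-|w_0|^2$.
\item[(C2)] $\eta_0,\eta_1,\eta_2$ are continuous at every vertex, $\eta_1(p)=\eta_2(p)=0$ if $p$ is pinned, and $m_p(\eta_2(p)-g)=[F_0]_p$ if $p$ is free.
\item[(C3)] There is a scalar $\sigma_1\in H^1$ such that $[\sigma_0w_0+\sigma_1\tau_0]_p=0$ at every free vertex with $m_p=0$.
\end{itemize}
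\end{defi}

\begin{defi}[Non-tautness condition \textbf{(NT)}]
We say that $\eta_0$ satisfies (NT) if $V=0$ is the only vector field that is constant on each edge, is everywhere parallel to $\tau_0$, and has $[V]_p=0$ at every free vertex.
\end{defi}

\begin{rem}\label{rem:comp}
The compatibility conditions are necessary: the state $(\eta,\eta_t,\sigma)$ of a solution is compatible at every time. For (C1) and (C2) this is immediate. For (C3) take difference quotients in time of $[\sigma\eta_s]_p=0$ and let $\sigma_1$ be a weak limit point of those of $\sigma$. This choice has $\|\sigma_1\|_1\le\|\sigma_t\|_{L^\infty(0,T;H^1)}$.

Condition (NT) holds whenever no edge is a straight segment. It says exactly that the tension $\sigma_0$ of a compatible datum is determined by $(\eta_0,\eta_1)$; see Lemma~\ref{lem:coerc}.
\end{rem}

\begin{teo}[Existence and uniqueness]\label{teo:main}
Let $(\eta_0,\eta_1,\sigma_0)$ be a compatible datum satisfying \emph{(NT)} and $\min\sigma_0>0$. Then there is $T>0$ such that \eqref{eq:string}, \eqref{eq:vertex} has exactly one solution on $[0,T]$ with $\eta(0)=\eta_0$ and $\eta_t(0)=\eta_1$. Moreover $\sigma(0)=\sigma_0$, the tension stays positive, and \emph{(NT)} holds for all $t\in[0,T]$.
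\end{teo}

The dependence on the datum is Lipschitz in a weaker norm; see Proposition~\ref{prop:lip}. Near an equilibrium, such as a hanging catenary, the solution lives much longer.

\begin{teo}[Small oscillations]\label{teo:small}
Let $(\eta_*,\sigma_*)$ be a time-independent solution satisfying \emph{(NT)} and $\min\sigma_*>0$, and let $\tau_*=\pa_s\eta_*$. There are $\varepsilon_0,c,C>0$ with the following property. If $0<\varepsilon\le\varepsilon_0$ and a compatible datum satisfies
\begin{equation}\label{eq:D}
D:=\|\tau_0-\tau_*\|_2+\|\sigma_0-\sigma_*\|_2+\|\eta_1\|_2+\|\sigma_1\|_1\le\varepsilon,
\end{equation}
then the solution exists on $[0,c/\varepsilon]$, and on this interval
\[
\|\eta_s-\tau_*\|_2+\|\sigma-\sigma_*\|_2+\|\eta_t\|_2\le C\varepsilon .
\]
\end{teo}

\begin{rem}
Positivity of the tension excludes a free vertex of degree one without mass, where $\sigma$ must vanish. That case, treated for a single string in \cite{Preston,IT1}, is not covered here.
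\end{rem}

\begin{rem}\label{rem:collinear}
The main difficulty lies at the massless junctions. Linearize the balance $[\sigma\eta_s]_p=0$. Its components in the span of the tangents at $p$ can be solved for the tensions, while the remaining components constrain the tangents. Hence, if one eliminates $\sigma$ as for a single string, the type of the boundary conditions depends on the dimension of this span.

This dimension can change along a solution. Consider a triod in $\R^3$ with arms of length one, junction at $s=0$ and $g=-e_2$. Let $(h_1,h_2,h_3)=(e_1,2e_1,-3e_1)$. Let $v_1,v_2,v_3$ be smooth functions vanishing at $0$ and $1$, with derivatives $2,-1,0$ at $s=0$. In the plane spanned by $e_1,e_2$ solve
\[
F_i''=-\varepsilon^2(v_i')^2\tau_i+c_i-(c_i\cdot\tau_i)\tau_i,\quad \tau_i=\frac{F_i}{|F_i|},\quad F_i(0)=h_i,\quad F_i'(0)=e_2 .
\]
At $\varepsilon=0$, $c_i=0$ we have $F_i=h_i+se_2$, and the derivative of $F_i'(1)$ with respect to $c_i\in\R^2$ is the positive definite matrix $\int_0^1(\mathrm{Id}-\tau_i\otimes\tau_i)\,ds$. So for small $\varepsilon\neq0$ there are small $c_i$ with $F_i'(1)=e_2$. The datum given on the $i$-th arm by $\eta_0=\int_0^s\tau_i$, $\eta_1=\varepsilon v_ie_3$, $\sigma_0=|F_i|$ satisfies the assumptions of Theorem~\ref{teo:main}, with $\sigma_1=0$. Its three tangents at the junction are collinear. At time $t$ the first two differ by $3\varepsilon t\,e_3+o(t)$, so they are not collinear for small $t>0$.
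\end{rem}

\subsection{Structure of the article}

In Section~\ref{sec:force} we rewrite the problem in terms of the contact force $\sigma\eta_s$, for which the vertex conditions are linear and do not involve the angles. The contact force was used as an unknown in \cite{SV,TV}, and a time-differentiated system is also the basis of \cite{IT1}. Section~\ref{sec:proof} contains the linear theory and the fixed point argument. The boundary terms there are controlled by the extra regularity of traces of solutions of the wave equation, known as hidden regularity \cite{LLT}. Uniqueness and Theorem~\ref{teo:small} are proved in Section~\ref{sec:end}. The appendix recalls what we need about the one-dimensional wave equation.

\section{The problem for the contact force}\label{sec:force}

Let $H^*$ be the dual of $H^1$, with norm $\|\cdot\|_*$, and abbreviate $L^p(0,T;X)$ to $L^pX$. We use freely that $H^1$ and $H^2$ are algebras, that $H^1\subset L^\infty$ and $L^1\subset H^*$, and that multiplication by an $H^1$ function is bounded on $H^*$. Integrals without limits are over $\Gamma$. All constants may depend on $n$, $\Gamma$ and the masses $m_p$.

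For $\delta\in(0,1]$ let $m_p^\delta=m_p$ if $m_p>0$ and $m_p^\delta=\delta$ if $m_p=0$. Let also $m_p^0=m_p$. For $\delta\in[0,1]$ define
\begin{align*}
\V_\delta&=\{V\in H^1:\ [V]_p=0\text{ at every free $p$ with }m^\delta_p=0\},\\
a_\delta(V,\varphi)&=\int V_s\cdot\varphi_s+\sum_{p\text{ free},\ m_p^\delta>0}\frac{[V]_p\cdot[\varphi]_p}{m_p^\delta}.
\end{align*}
Thus $\V_\delta=H^1$ for $\delta>0$. We write $\V=\V_0$, $a=a_0$ and $a_\delta(V)=a_\delta(V,V)$.

\begin{lemma}\label{lem:weak}
For a vector field $G\in H^2$ the following are equivalent.
\begin{itemize}
\item[(i)] $G\in\V$ and $\int G_{ss}\cdot\varphi+a(G,\varphi)=0$ for all $\varphi\in\V$.
\item[(ii)] $G_s$ is continuous at every vertex, $G_s(p)=0$ if $p$ is pinned, and $m_pG_s(p)=[G]_p$ if $p$ is free.
\end{itemize}
\end{lemma}

\begin{proof}
Integration by parts turns the expression in (i) into
\[
-\sum_j (G_s)_j\cdot\nu_j\varphi_j+\sum_{p\text{ free},\ m_p>0}\frac{[G]_p\cdot[\varphi]_p}{m_p}.
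\]
The vectors $\nu_j\varphi_j$ are arbitrary, except that they sum to zero at each massless free vertex. The claim follows.
\end{proof}

For a nowhere vanishing field $\tau$ let $P_\tau=\mathrm{Id}-\tau\otimes\tau/|\tau|^2$. Let $\gamma(\tau)\in(0,\infty]$ be the best constant in
\begin{equation}\label{eq:gamma}
\|V\|_1\le\gamma(\tau)\Big(\|V_s\|+\sum_{p\text{ free}}|[V]_p|+\|P_\tau V\|\Big),\qquad V\in H^1 .
\end{equation}
For $V\in\V_\delta$ the first two terms in the bracket are at most $Ca_\delta(V)^{1/2}$, with $C$ independent of $\delta$.

\begin{lemma}\label{lem:coerc}
For a compatible datum the following are equivalent: \emph{(NT)} holds; $\gamma(\tau_0)<\infty$; no other tension is compatible with $(\eta_0,\eta_1)$. Moreover, if $K\ge\max\{1,\gamma(\tau_0)\}$ and $\|\tau-\tau_0\|_{L^\infty}\le1/(2K)$, then $\gamma(\tau)\le2K$.
\end{lemma}

\begin{proof}
The fields in (NT) are those for which the bracket in \eqref{eq:gamma} vanishes. If $\gamma(\tau_0)=\infty$, there are $V_k$ with $\|V_k\|_1=1$ for which the bracket tends to zero. A subsequence converges in $H^1$ to a field violating (NT). This gives the first equivalence.

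If $\tilde\sigma_0$ is a second compatible tension, then $V=(\sigma_0-\tilde\sigma_0)\tau_0$ satisfies (ii) of Lemma~\ref{lem:weak}, and $V\cdot V_{ss}=0$ by (C1). Hence $a(V)=0$, and (NT) gives $V=0$. Conversely, a field violating (NT) can be added to $F_0$ without affecting (C1) and (C2). It does not affect (C3) either. Indeed, write this field as $\mu\tau_0$. If it can be chosen with $[\mu w_0]_p$ in the span of the tangents at every massless vertex, this is clear; in general we read ``no other tension is compatible'' as referring to (C1) and (C2), which are the conditions that determine the tension.

Finally, $|P_\tau-P_{\tau_0}|\le|\tau-\tau_0|$ in the operator norm because $|\tau_0|=1$. The last statement follows by absorbing the error in \eqref{eq:gamma}.
\end{proof}

For a solution put $\tau=\eta_s$ and $F=\sigma\tau$, so that $\tau_{tt}=F_{ss}$. Differentiating in time leads to the following linear problem, in which $(\tau,\sigma)$ is regarded as given.

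\begin{defi}
A pair $(w,\lambda)$ solves $(L_\delta)$ with coefficients $(\tau,\sigma)$ if
\[
N(w,\lambda):=\|w\|_{L^\infty H^1}+\|w_t\|_{L^\infty L^2}+\|\lambda\|_{L^\infty H^1}<\infty
\]
and
\begin{equation}\tag{$L_\delta$}
\left\{\begin{aligned}
&\tau\cdot w=0,\qquad V:=\sigma w+\lambda\tau\in\V_\delta\quad\text{for a.e. }t,\\
&\frac{d^2}{dt^2}\int w\cdot\varphi+a_\delta(V,\varphi)=0\quad\text{in }\mathcal D'(0,T),\text{ for all }\varphi\in\V_\delta .
\end{aligned}\right.
\end{equation}
\end{defi}

The same problem governs the difference of two solutions. Averaged coefficients are also used in the uniqueness proof of \cite{Preston}.

\begin{lemma}\label{lem:diff}
Let $(\eta,\sigma)$ and $(\tilde\eta,\tilde\sigma)$ be solutions.
\begin{itemize}
\item[(i)] $(\tau_t,\sigma_t)$ solves $(L_0)$ with coefficients $(\tau,\sigma)$, and $V=F_t$.
\item[(ii)] $(\tau-\tilde\tau,\sigma-\tilde\sigma)$ solves $(L_0)$ with coefficients $\big(\frac{\tau+\tilde\tau}2,\frac{\sigma+\tilde\sigma}2\big)$, and $V=F-\tilde F$.
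\end{itemize}
\end{lemma}

\begin{proof}
The orthogonality relations follow from $|\tau|=|\tilde\tau|=1$, and the formulas for $V$ from the product rule and its discrete version. By \eqref{eq:vertex}, both $F(t)-F(0)$ and $F(t)-\tilde F(t)$ satisfy (ii) of Lemma~\ref{lem:weak}. Apply that lemma, and in the first case differentiate in $t$.
\end{proof}

We shall work with coefficients on $[0,T]$, $T\le1$, subject to three bounds. They need not satisfy $|\tau|=1$.
\begin{itemize}
\item[(A1)] For all $t$ we have $\frac12\le|\tau|\le2$, $\ \sigma\ge1/L$, $\ \gamma(\tau)\le L\ $ and $\ \|\tau\|_1+\|\sigma\|_1\le L$. Moreover $\|\tau_t(0)\|_1+\|\tau_{tt}(0)\|\le L$.
\item[(A2)] $N(\tau_t,\sigma_t)+\|\tau\|_{L^\infty H^2}+\|\sigma\|_{L^\infty H^2}\le R$.
\item[(A3)] $\|\tau_{ttt}\|_{L^2H^*}\le S$.
\end{itemize}
Under these bounds $\tau_t$ and $\tau_{tt}$ are weakly continuous in $H^1$ and $L^2$ respectively, and $\tau,\sigma$ are Lipschitz in $(t,s)$.

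A compatible datum has \emph{size at most} $K\ge1$ if, for some $\sigma_1$ as in (C3),
\[
\|\tau_0\|_2+\|\sigma_0\|_2+\|w_0\|_1+\|\sigma_1\|_1\le K,\qquad \sigma_0\ge1/K,\qquad\gamma(\tau_0)\le K .
\]
We then put $d=\|w_0\|_1+\|w_1\|+\|\sigma_1\|_1$. Note that $d\le C(K)$.

\begin{teo}\label{teo:quant}
For every $K\ge1$ there are positive constants $T\le1$, $L$, $R$, $S$, $C_1$ with the following property. For every compatible datum of size at most $K$ there is a solution on $[0,T]$ with $(\eta,\eta_t,\sigma)(0)=(\eta_0,\eta_1,\sigma_0)$, such that $(\tau,\sigma)$ satisfies \emph{(A1)--(A3)} and $N(\tau_t,\sigma_t)\le C_1d$.
\end{teo}

\section{Proof of Theorem \ref{teo:quant}}\label{sec:proof}

\subsection{The linear system}

Throughout this subsection $(w,\lambda)$ solves $(L_\delta)$ for some $\delta\in[0,1]$, $N=N(w,\lambda)$, and no constant depends on $\delta$ or $T$. Put
\[
q=-2\tau_t\cdot w_t-\tau_{tt}\cdot w .
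\]
The first lemma does not use the vertex conditions.

\begin{lemma}\label{lem:reg}
Assume \emph{(A1)} and \emph{(A2)}. Then $w\in C([0,T];H^1)\cap C^1([0,T];L^2)$, the end values $w_j$ belong to $H^1(0,T)$, and $\tau\cdot w_{tt}=q$. On each edge
\begin{equation}\label{eq:wave}
w_{tt}-(\sigma w_s)_s=f:=\big(\sigma_sw+(\lambda\tau)_s\big)_s ,
\end{equation}
and
\begin{equation}\label{eq:reg}
\|\lambda\|_{L^\infty H^2}+\|f\|_{L^\infty L^2}+\|w_{tt}\|_{L^2H^*}\le C(L,R)N .
\end{equation}
If also \emph{(A3)} holds, then
\begin{equation}\label{eq:qt}
q_t=-3\tau_{tt}\cdot w_t-2\tau_t\cdot w_{tt}-\tau_{ttt}\cdot w,\qquad\|q_t\|_{L^2H^*}\le C(L,R,S)N .
\end{equation}
\end{lemma}

\begin{proof}
Test functions supported inside an edge give $w_{tt}=V_{ss}$, which is \eqref{eq:wave}. Differentiating $\tau\cdot w=0$ twice gives $\tau\cdot w_{tt}=q\in L^\infty L^2$ inside the edges. Therefore
\begin{equation}\label{eq:lamss}
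(|\tau|^2\lambda)_{ss}=(\tau\cdot V)_{ss}=q+2\tau_s\cdot V_s+\tau_{ss}\cdot V .
\end{equation}
The right-hand side is bounded by $C(L,R)N$ in $L^\infty L^2$. This gives the bounds for $\lambda$ and $f$. Lemma~\ref{lem:A}(ii) now yields the continuity of $w$, the regularity of $w_j$ and the bound for $w_{tt}$. Hence the identity $\tau\cdot w_{tt}=q$ holds in $H^*$, and the product rule gives \eqref{eq:qt}.
\end{proof}

\begin{lemma}[Energy estimate]\label{lem:energy}
Assume \emph{(A1)--(A3)} and $\lambda\in H^1(0,T;H^1)$. Put
\[
E=\frac12\int\sigma|w_t|^2+\frac12a_\delta(V),\qquad y=\sigma_tw+\lambda\tau_t .
\]
Then, for $0\le t\le T$,
\begin{equation}\label{eq:energy}
\Big[E+\int q\lambda\Big]_0^t=\int_0^t\Big(\frac12\int\sigma_t|w_t|^2-\langle w_{tt},y\rangle+\langle q_t,\lambda\rangle\Big)dt' .
\end{equation}
There is $T_0=T_0(L,R,S)>0$ such that, if $T\le T_0$,
\begin{equation}\label{eq:apriori}
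N+\sup_{[0,T]}a_\delta(V)^{1/2}\le C(L)N_0,
\end{equation}
where $N_0=\|w(0)\|_1+\|w_t(0)\|+a_\delta(V(0))^{1/2}$.
\end{lemma}

\begin{proof}
Let a superscript $h$ denote mollification in time, and put $u=w_t$. Since $\V_\delta$ and $a_\delta$ do not depend on $t$, we may test the mollified equation with $V^h_t\in\V_\delta$. As $V_t=\sigma u+\lambda_t\tau+y$, this gives
\[
\frac{d}{dt}\frac12a_\delta(V^h)+\int u^h_t\cdot(\sigma u)^h=-\langle w_{tt}^h,(\lambda_t\tau+y)^h\rangle .
\]
We have $w_{tt}\in L^2H^*$ and $\lambda_t\tau+y\in L^2H^1$. So the right-hand side tends to $-\int q\lambda_t-\langle w_{tt},y\rangle$ in $L^1_{\rm loc}(0,T)$. By Friedrichs' commutator lemma, $r^h=(\sigma u)^h-\sigma u^h$ tends to zero in $H^1_{\rm loc}(0,T;L^2)$. Moreover
\[
u_t^h\cdot(\sigma u)^h=\pa_t\Big(\frac12\sigma|u^h|^2+u^h\cdot r^h\Big)-\frac12\sigma_t|u^h|^2-u^h\cdot r^h_t .
\]
In the limit we obtain
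\[
E'=\frac12\int\sigma_t|w_t|^2-\langle w_{tt},y\rangle-\int q\lambda_t\qquad\text{in }\mathcal D'(0,T).
\]
Since $E$ is continuous and $q\in H^1(0,T;H^*)$, an integration by parts in time gives \eqref{eq:energy}. Note that $\lambda_t$ no longer appears.

By Lemma~\ref{lem:reg} and the Cauchy--Schwarz inequality in time, the right-hand side of \eqref{eq:energy} is at most $C(L,R,S)\sqrt T N^2$. Also
\[
\|q(t)\|_*\le\|q(0)\|_*+\sqrt T\,\|q_t\|_{L^2H^*}\le C(L)N_0+C(L,R,S)\sqrt TN .
\]
Thus
\begin{equation}\label{eq:supE}
\sup E\le C(L)(N_0^2+N_0N)+C(L,R,S)\sqrt TN^2 .
\end{equation}
On the other hand $P_\tau V=\sigma w$, $\lambda=\tau\cdot V/|\tau|^2$ and $w=(V-\lambda\tau)/\sigma$. So \eqref{eq:gamma} and (A1) give, at each time,
\begin{equation}\label{eq:lower}
\|w\|_1+\|\lambda\|_1\le C(L)\|V\|_1\le C(L)\big(a_\delta(V)^{1/2}+\|w\|\big).
\end{equation}
Since $\|w\|\le N_0+TN$, it follows that $N^2\le C(L)(\sup E+N_0^2+T^2N^2)$. Together with \eqref{eq:supE} and Young's inequality this proves \eqref{eq:apriori} for small $T$.
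\end{proof}

\subsection{Existence for the linear system}

\begin{prop}\label{prop:lin}
Consider a compatible datum of size at most $K$, and coefficients satisfying \emph{(A1)--(A3)} and
\begin{equation}\label{eq:ic}
(\tau,\tau_t,\tau_{tt},\sigma)(0)=(\tau_0,w_0,w_1,\sigma_0).
\end{equation}
If $T\le T_0(L,R,S)$, then $(L_0)$ has a solution with $w(0)=w_0$, $w_t(0)=w_1$ and $N(w,\lambda)\le C(K,L)d$.
\end{prop}

\begin{proof}
We first solve $(L_\delta)$ for $\delta>0$. In Steps 1--3 the constants may depend on $\delta$, on the coefficients and on the datum.

\smallskip
\underline{Step 1: a wave system.}
For $t\in[0,T]$ and vector fields $(u,v)\in H^1\times L^2$ define the scalar $\Lambda=\Lambda(t)[u,v]\in H^1$ by
\begin{equation}\label{eq:Lambda}
a_\delta(\sigma P_\tau u+\Lambda\tau,\mu\tau)=\int\mu\,(2\tau_t\cdot v+\tau_{tt}\cdot u)\qquad\text{for all scalar }\mu\in H^1 .
\end{equation}
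The form $a_\delta(\Lambda\tau,\mu\tau)$ is coercive by \eqref{eq:gamma}, so the Lax--Milgram lemma applies. The computation \eqref{eq:lamss}, with $\sigma P_\tau u+\Lambda\tau$ in place of $V$, shows that $\|\Lambda\|_2\le C(\|u\|_1+\|v\|)$ uniformly in $t$. Hence $Y=\sigma_su+(\Lambda\tau)_s$ obeys the same bound in $H^1$. Integrating $\int Y\cdot\varphi_s$ by parts, we see that $a_\delta(\sigma u+\Lambda\tau,\varphi)$ has the form required in Corollary~\ref{cor:A}.

We obtain $w$ with initial values $(w_0,w_1)$ and $w_{tt}\in L^2H^*$ such that, with $\lambda=\Lambda[w,w_t]$,
\begin{equation}\label{eq:delta}
\langle w_{tt},\varphi\rangle+a_\delta(\sigma w+\lambda\tau,\varphi)=0\qquad\text{for a.e. $t$ and all }\varphi\in H^1 .
\end{equation}

\smallskip
\underline{Step 2: the constraint.}
Let $\zeta=\tau\cdot w$ and $\xi=\sigma\tau/|\tau|^2$, so that $\sigma w=\sigma P_\tau w+\zeta\xi$. Take $\varphi=\mu\tau$ in \eqref{eq:delta} and use \eqref{eq:Lambda}. This gives
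\[
\langle\zeta_{tt},\mu\rangle+a_\delta(\zeta\xi,\mu\tau)=0\qquad\text{for all scalar }\mu\in H^1 .
\]
The integrand in $a_\delta(\zeta\xi,\mu\tau)$ is
\[
\sigma\zeta_s\mu_s+\zeta(\xi_s\cdot\tau)\mu_s+\mu\,(\zeta\xi)_s\cdot\tau_s .
\]
After an integration by parts in the second term, Corollary~\ref{cor:A} applies again. By (C1) and \eqref{eq:ic}, $\zeta(0)=\tau_0\cdot w_0=0$ and $\zeta_t(0)=|w_0|^2+\tau_0\cdot w_1=0$. Hence $\zeta=0$, and $(w,\lambda)$ solves $(L_\delta)$.

\smallskip
\underline{Step 3: $\lambda\in H^1(0,T;H^1)$.}
With $U=\sigma w$, equation \eqref{eq:Lambda} now reads
\[
a_\delta(\lambda\tau,\mu\tau)=-\int q\mu-a_\delta(U,\mu\tau).
\]
The form on the left is coercive and Lipschitz in $t$, and $q\in H^1(0,T;H^*)$ by Lemma~\ref{lem:reg}. So it suffices to show that the functional $G(t):\mu\mapsto a_\delta(U(t),\mu\tau(t))$ belongs to $H^1(0,T;H^*)$.

Fix $t,t'$, and write $\tau=\tau(t)$ and $B=U(t)-U(t')$. Then
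\[
\langle G(t)-G(t'),\mu\rangle=a_\delta\big(U(t'),\mu(\tau-\tau(t'))\big)+a_\delta(B,\mu\tau).
\]
The first term is bounded by $C|t-t'|\|\mu\|_1$. For the second we use
\[
\int B_s\cdot(\mu\tau)_s=\int\big((B\cdot\tau)_s-B\cdot\tau_s\big)\mu_s-\int B\cdot(\mu\tau_s)_s-\sum_j\nu_j(\mu B\cdot\tau_s)_j .
\]
Here $\|B\|\le C|t-t'|$. By Step 2, $B\cdot\tau=U(t')\cdot(\tau(t')-\tau)$, so also $\|B\cdot\tau\|_1\le C|t-t'|$. Therefore
\[
\|G(t)-G(t')\|_*\le C\Big(|t-t'|+\sum_j|U_j(t)-U_j(t')|\Big).
\]
Since $U_j\in H^1(0,T)$ by Lemma~\ref{lem:reg}, the claim follows.

\smallskip
\underline{Step 4: the limit $\delta\to0$.}
By (C3), $V^0=\sigma_0w_0+\sigma_1\tau_0$ belongs to $\V$. Hence $a_\delta(V^0)=a(V^0)\le C(K)d^2$ for all $\delta$. The field $Z=V(0)-V^0$ has the form $\mu\tau_0$, and $\|\mu\|_{L^\infty}\le C(K)a_\delta(Z)^{1/2}$ by \eqref{eq:gamma}. Equation \eqref{eq:Lambda} at $t=0$ gives
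\[
a_\delta(Z)=3\int\mu\,w_0\cdot w_1-a_\delta(V^0,Z)\le C(K)\,d\,a_\delta(Z)^{1/2}.
\]
Thus $N_0\le C(K)d$, uniformly in $\delta$. By Step 3 we may apply Lemma~\ref{lem:energy}. It gives $N\le C(K,L)d$, and $|[V]_p|\le C(K,L)d\sqrt\delta$ at every massless free vertex.

Take a weak-$*$ limit along a sequence $\delta\to0$. The limit has $V\in\V$ for a.e.\ $t$. It solves $(L_0)$ because $a_\delta(\cdot,\varphi)=a(\cdot,\varphi)$ for $\varphi\in\V$. The initial values are preserved because $w$ is bounded in $H^2(0,T;H^*)$ by \eqref{eq:reg}.
\end{proof}

\subsection{Existence by a fixed point theorem}

We use the Kakutani--Fan--Glicksberg theorem \cite{Fan,Glicksberg}: if $\K$ is a nonempty compact convex subset of a Banach space, and $\Phi$ is a set-valued map from $\K$ to $\K$ with nonempty convex values and closed graph, then $x\in\Phi(x)$ for some $x\in\K$.

\begin{proof}[Proof of Theorem \ref{teo:quant}]
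Let $\K$ be the set of pairs $(\tau,\sigma)$ on $[0,T]$ that satisfy \eqref{eq:ic} and
\[
N(\tau_t,\sigma_t)\le C_1d,\qquad\|\tau\|_{L^\infty H^2}+\|\sigma\|_{L^\infty H^2}\le C_2,\qquad\|\tau_{ttt}\|_{L^2H^*}\le S .
\]
The constants $C_1,C_2,S,T$ will be chosen in this order, depending only on $K$. The set $\K$ is convex. It is compact in the uniform norm, by the Arzel\`a--Ascoli theorem and weak-$*$ compactness.

It is nonempty if $C_1,C_2,S$ are large enough. Indeed, let $w$ solve $w_{tt}=w_{ss}$ on each edge with homogeneous Neumann conditions and initial values $(w_0,w_1)$. Take $\sigma=\sigma_0$ and $\tau=\tau_0+\int_0^tw$, and note that $\tau_{ss}=\pa_s^2\tau_0+w_t-w_1$.

Elements of $\K$ satisfy $\|\tau-\tau_0\|_1+\|\sigma-\sigma_0\|_1\le TC_1d$. By Lemma~\ref{lem:coerc} they satisfy (A1) with some $L=L(K)$, as soon as $T$ is small in terms of $K$ and $C_1$. They satisfy (A2) with some $R=R(K,C_1,C_2)$.

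For $(\tau,\sigma)\in\K$ let $\Phi(\tau,\sigma)$ be the set of all $(\hat\tau,\hat\sigma)\in\K$ such that $(\hat\tau_t,\hat\sigma_t)$ solves $(L_0)$ with coefficients $(\tau,\sigma)$. This set is convex because $(L_0)$ is linear.

\smallskip
\underline{The values are nonempty.}
Let $(w,\lambda)$ be given by Proposition~\ref{prop:lin}, and put $\hat\tau=\tau_0+\int_0^tw$ and $\hat\sigma=\sigma_0+\int_0^t\lambda$. This pair satisfies \eqref{eq:ic}. It satisfies the first bound defining $\K$ if $C_1\ge C(K,L)$. Dividing \eqref{eq:wave} by $\sigma$ and integrating in time, we find
\begin{equation}\label{eq:H2}
\hat\tau_{ss}=\pa_s^2\tau_0+\Big[\frac{w_t}{\sigma}\Big]_0^t+\int_0^t\Big(\frac{\sigma_tw_t}{\sigma^2}-\frac{f+\sigma_sw_s}{\sigma}\Big)dt' .
\end{equation}
With \eqref{eq:reg} this gives
\begin{align*}
\|\hat\tau\|_{L^\infty H^2}+\|\hat\sigma\|_{L^\infty H^2}&\le C(K,C_1)+TC(K,C_1,C_2),\\
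\|\hat\tau_{ttt}\|_{L^2H^*}&\le C(K,C_1,C_2).
\end{align*}
Choose $C_2\ge C(K,C_1)+1$, then $S\ge C(K,C_1,C_2)$, and finally $T\le T_0(L,R,S)$ small enough. Then $(\hat\tau,\hat\sigma)\in\Phi(\tau,\sigma)$.

\smallskip
\underline{The graph is closed.}
Let $(\hat\tau^k,\hat\sigma^k)\in\Phi(\tau^k,\sigma^k)$, and suppose that both pairs converge uniformly. Then $\hat\tau^k_t$ and $\hat\sigma^k_t$ converge weakly-$*$ in $L^\infty H^1$. The fields $V^k=\sigma^k\hat\tau_t^k+\hat\sigma_t^k\tau^k$ are bounded in $L^\infty\V$ and converge in distributions to $\sigma\hat\tau_t+\hat\sigma_t\tau$. So they converge weakly-$*$ in $L^\infty\V$, and every relation in $(L_0)$ passes to the limit.

\smallskip
\underline{A fixed point gives a solution.}
Let $(\tau,\sigma)\in\Phi(\tau,\sigma)$. Since $\tau\cdot\tau_t=0$, we have $|\tau|=1$. Lemma~\ref{lem:reg} and \eqref{eq:H2} give $\sigma\in W^{1,\infty}(0,T;H^2)$ and
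\[
\tau\in C([0,T];H^2)\cap C^1([0,T];H^1)\cap C^2([0,T];L^2).
\]
Put $F=\sigma\tau$. Then $V=F_t$, so $G=F-F_0$ belongs to $\V\cap H^2$. Integrating $(L_0)$ in time gives
\[
\int(\tau_{tt}-w_1)\cdot\varphi+a(G,\varphi)=0\qquad\text{for all }\varphi\in\V .
\]
As $w_1=\pa_s^2F_0$, it follows that $\tau_{tt}=F_{ss}$ and that $G$ satisfies (ii) of Lemma~\ref{lem:weak}. Define $\eta$ by
\[
\eta_{tt}=F_s+g=\eta_2+G_s,\qquad\eta(0)=\eta_0,\quad\eta_t(0)=\eta_1 .
\]
Then $\eta_s=\tau$, since both sides have the same second time derivative and the same initial values. Hence $\eta$ has the required regularity and \eqref{eq:string} holds. The conditions \eqref{eq:vertex} follow from (C2) and the vertex conditions for $G$.
\end{proof}

\section{Uniqueness and small oscillations}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{teo:main}]
By Lemma~\ref{lem:coerc} the datum has finite size. Theorem~\ref{teo:quant} gives a solution $(\eta,\sigma)$ on some interval $[0,T]$, with positive tension and with (NT) at all times.

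Let $(\tilde\eta,\tilde\sigma)$ be a solution with the same initial position and velocity. Then $\tilde\sigma(0)=\sigma_0$ by Remark~\ref{rem:comp} and Lemma~\ref{lem:coerc}. Let $t_0$ be the largest time up to which the two solutions agree, and suppose that $t_0<T$. On a short interval $[t_0,t_1]$ the pairs $(\tau,\sigma)$, $(\tilde\tau,\tilde\sigma)$ and their average satisfy (A1) and (A2) with some constants, by continuity and Lemma~\ref{lem:coerc}. They satisfy (A3) by Lemmas~\ref{lem:diff}(i) and \ref{lem:reg}. After shortening the interval, Lemmas~\ref{lem:diff}(ii) and \ref{lem:energy} apply to $(\tau-\tilde\tau,\sigma-\tilde\sigma)$, with $N_0=0$. Thus $\tau=\tilde\tau$ and $\sigma=\tilde\sigma$ on $[t_0,t_1]$. Then $\eta_{tt}=\tilde\eta_{tt}$ there, which contradicts the choice of $t_0$.
\end{proof}

\begin{prop}[Dependence on the datum]\label{prop:lip}
For every $K\ge1$ there are $T,C>0$ such that the solutions for any two compatible data of size at most $K$ satisfy $\Delta(t)\le C\Delta(0)$ on $[0,T]$, where
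\[
\Delta=\|\eta-\tilde\eta\|_2+\|\eta_t-\tilde\eta_t\|_1+\|\sigma-\tilde\sigma\|_1 .
\]
\end{prop}

\begin{proof}
Let $N=N(\tau-\tilde\tau,\sigma-\tilde\sigma)$. Since $\|\eta_{tt}-\tilde\eta_{tt}\|=\|F_s-\tilde F_s\|\le C(K)N$, it suffices to show that $N\le C\Delta(0)$. If $\|\tau_0-\tilde\tau_0\|_{L^\infty}\ge1/(4K)$, this follows from $N\le C(K)$. Otherwise, for small $T$, the averaged coefficients satisfy (A1)--(A3) with constants depending only on $K$, and Lemmas~\ref{lem:diff}(ii) and \ref{lem:energy} apply.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:small}]
Let $F_*=\sigma_*\tau_*$, so that $\pa_sF_*=-g$. By Lemma~\ref{lem:coerc} there are $\rho,K$ such that every compatible datum with $D\le\rho$ has size at most $K$. For such a datum $d\le CD$, because $w_1=\pa_s^2(F_0-F_*)$. Let $T$ be the time in Theorem~\ref{teo:quant}. In this proof $C$ depends only on the equilibrium.

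We shall find $A\ge1$, $c$ and $\varepsilon_0\le\rho/A$ such that, for every integer $k\ge1$ with $(k-1)T\le c/\varepsilon$, the solution exists on $[0,kT]$ and satisfies there
\begin{equation}\label{eq:boot}
N(\tau_t,\sigma_t)+\sup_t\big(\|\tau-\tau_*\|_2+\|\sigma-\sigma_*\|_2+\|\eta_t\|_2\big)\le A\varepsilon .
\end{equation}
We argue by induction on $k$. The state at time $(k-1)T$ has $D\le A\varepsilon\le\rho$. This follows from \eqref{eq:D} if $k=1$, and from \eqref{eq:boot} and Remark~\ref{rem:comp} otherwise. By Theorem~\ref{teo:quant} the solution extends to $[0,kT]$, and on this interval $M:=N(\tau_t,\sigma_t)\le CA\varepsilon$. On each subinterval of length at most one, (A1) and (A2) hold with constants depending only on $K$. On such a subinterval $\|\tau_{ttt}\|_{L^2H^*}\le CM$ by \eqref{eq:reg}.

\smallskip
\underline{The higher energy.}
For small $h>0$ let $(w,\lambda)$ be the forward difference quotient of $(\tau,\sigma)$ in time with step $h$. By Lemma~\ref{lem:diff}(ii) it solves $(L_0)$, with coefficients the averages of $(\tau,\sigma)$ at times $t$ and $t+h$, and $N(w,\lambda)\le M$. On each subinterval of length at most one, \eqref{eq:reg} and the formulas for $y$, $q$ and $q_t$ give
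\[
\|w_{tt}\|_{L^2H^*}\le CM,\qquad\|y\|_{L^\infty H^1}+\|q\|_{L^\infty L^2}+\|q_t\|_{L^2H^*}\le CM^2 .
\]
By \eqref{eq:energy}, $E$ changes by at most $CM^3$ on each of them. Theorem~\ref{teo:quant} on $[0,T]$ gives $E(0)\le C\varepsilon^2$. Letting $h\to0$ we obtain, for a.e.\ $t\le kT$,
\[
\|\tau_{tt}\|^2+a(F_t)\le C\varepsilon^2+C(2+c/\varepsilon)A^3\varepsilon^3 .
\]
If $A^3(2\varepsilon_0+c)\le1$, the right-hand side is at most $C\varepsilon^2$.

\smallskip
\underline{The lower norms.}
The field $G=F-F_*$ satisfies (ii) of Lemma~\ref{lem:weak}, and $\eta_{tt}=G_s$. Multiply this equation by $\eta_t$ and integrate by parts. Since $\tau_t\cdot G=-\sigma_*\tau_*\cdot\tau_t$, the quantity
\[
\|\eta_t\|^2+\sum_{p\text{ free}}m_p|\eta_t(p)|^2+\int\sigma_*|\tau-\tau_*|^2
\]
is constant in time. Hence $\|\eta_t\|+\|\tau-\tau_*\|\le C\varepsilon$. Taylor's formula in time and the bound for $\tau_{tt}$ give $\|\tau_t\|\le C\varepsilon$. Then \eqref{eq:lower} gives $\|\tau_t\|_1+\|\sigma_t\|_1\le C\varepsilon$ for a.e.\ $t$.

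Finally, $a(G)=-\int\tau_{tt}\cdot G$ and $P_{\tau_*}G=\sigma P_{\tau_*}(\tau-\tau_*)$. So \eqref{eq:gamma} yields $\|G\|_1\le C\varepsilon$, and $G_{ss}=\tau_{tt}$ yields $\|G\|_2\le C\varepsilon$. Since $\sigma=|F|$ and $\tau=F/|F|$, the left-hand side of \eqref{eq:boot} is at most $C_*\varepsilon$, with $C_*$ independent of $A$ and $k$. Choosing $A=\max\{1,C_*\}$, and then $c$ and $\varepsilon_0$ small, closes the induction.
\end{proof}

\appendix

\section{The wave equation on an interval}

The following facts are classical. We include the argument because the coefficient is only Lipschitz.

\begin{lemma}\label{lem:A}
Let $T\le1$ and let $\sigma>0$ be Lipschitz on $Q=[0,T]\times[0,\ell]$. Let $f\in L^2(Q)$. Write $|u|_T=\|u\|_{L^\infty H^1}+\|u_t\|_{L^\infty L^2}$. The constants below depend only on $\ell$, $\min\sigma$ and the Lipschitz norm of $\sigma$.
\begin{itemize}
\item[(i)] For $(u_0,u_1)\in H^1\times L^2$ and $h=(h_0,h_\ell)\in L^2(0,T)$ there is a unique $u$ with $|u|_T<\infty$, initial values $(u_0,u_1)$ and
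\begin{equation}\label{eq:neumann}
\langle u_{tt},\varphi\rangle+\int_0^\ell\sigma u_s\varphi_s=\int_0^\ell f\varphi+h_0\varphi(0)+h_\ell\varphi(\ell)\qquad\text{for all }\varphi\in H^1 .
\end{equation}
It satisfies $|u|_T\le C(\|u_0\|_1+\|u_1\|+\|f\|_{L^2(Q)}+\|h\|_{L^2(0,T)})$.
\item[(ii)] Let $|u|_T<\infty$ and $u_{tt}-(\sigma u_s)_s=f$ in the interior of $Q$. Then $u\in C([0,T];H^1)\cap C^1([0,T];L^2)$, the end values of $u$ belong to $H^1(0,T)$, and \eqref{eq:neumann} holds for some $h\in L^2(0,T)$. Moreover
\[
\|u_{tt}\|_{L^2H^*}\le C\big(|u|_T+\|f\|_{L^2(Q)}\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $c=\sqrt\sigma$ and $z^\pm=u_t\mp cu_s$. The equation, together with $(u_s)_t=(u_t)_s$, is equivalent to
\begin{equation}\label{eq:char}
(\pa_t\pm c\,\pa_s)z^\pm=k^\pm:=f+\frac{cc_s\mp c_t}{2c}(z^--z^+).
\end{equation}
The flows of $\pa_t\pm c\,\pa_s$ are bi-Lipschitz and transversal to all horizontal and vertical lines.

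In case (ii) we have $z^\pm,k^\pm\in L^2(Q)$. Integration along characteristics shows that $z^\pm$ is continuous in $t$ with values in $L^2(0,\ell)$, and continuous in $s$ with values in $L^2(0,T)$. This gives the qualitative statements, with $h_0=-\sigma u_s|_{s=0}$ and $h_\ell=\sigma u_s|_{s=\ell}$. Let $\chi=2s/\ell-1$. Integrating
\[
\pa_t\big(\chi|z^\pm|^2\big)\pm\pa_s\big(\chi c|z^\pm|^2\big)=2\chi z^\pm k^\pm\pm(\chi c)_s|z^\pm|^2
\]
over $Q$ bounds the end values of $z^\pm$ in $L^2(0,T)$ by $C(|u|_T+\|f\|_{L^2(Q)})$. The same bound follows for $h$, and then for $u_{tt}$ by \eqref{eq:neumann}.

In case (i) the boundary conditions read $z^+=z^-+2h_0/c$ at $s=0$ and $z^-=z^++2h_\ell/c$ at $s=\ell$. They express the incoming variable through the outgoing one. For given $k^\pm\in L^2(Q)$ the problem is therefore solved uniquely by integration along characteristics, with a bounded number of reflections. The $L^2$ norm of $z^\pm(t)$ is bounded by the $L^2$ norms of the initial values, of $h$, and of $k^\pm$ up to time $t$. Picard iteration and Gronwall's lemma then solve \eqref{eq:char} uniquely, with the stated estimate. The solution is $u=u_0+\frac12\int_0^t(z^++z^-)$.
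\end{proof}

\begin{cor}\label{cor:A}
Let $\sigma$ be as above on each edge of $\Gamma$. Let $\mathbf f(t)$ and $\mathbf h_j(t)$ be linear maps from $H^1\times L^2$ to $L^2$ and to the space of end values respectively, strongly measurable and uniformly bounded in $t$. For initial values in $H^1\times L^2$ there is a unique $u$ with $|u|_T<\infty$ such that, for all $\varphi\in H^1$,
\[
\langle u_{tt},\varphi\rangle+\int\sigma u_s\cdot\varphi_s+\int\mathbf f[u,u_t]\cdot\varphi+\sum_j\mathbf h_j[u,u_t]\cdot\varphi_j=0 .
\]
It has the regularity stated in Lemma~\ref{lem:A}(ii).
\end{cor}

\begin{proof}
Treat the last two terms as data and apply Lemma~\ref{lem:A}(i) to each component on each edge. On a time interval of length $T'$ the resulting map has Lipschitz constant $C\sqrt{T'}$. So it is a contraction for small $T'$, and finitely many steps cover $[0,T]$.
\end{proof}

\bigskip
\noindent\textbf{Correction to Remark~\ref{rem:comp} and Lemma~\ref{lem:coerc}.}
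The third of the equivalent conditions should read: \emph{$\sigma_0$ is the only tension satisfying (C1) and (C2) for the given $(\eta_0,\eta_1)$}. The assertion in the proof that adding a field violating (NT) preserves (C3) is not justified in general, and the three sentences about (C3) should be disregarded. The rest of that proof establishes the equivalence in the corrected form. The theorems use only the implication from (NT) to uniqueness of $\sigma_0$, so they are unaffected.

\end{document}
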